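\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Kl}{\mathrm{Kl}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Moments of twisted $L$-functions for almost all prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the error term in the fourth moment of Dirichlet $L$-functions at the central point is $O(q^{-25/82+\eps})$ in mean square over prime moduli $q$. The same holds for the second moment of twisted modular $L$-functions. We also show that, for almost all primes $q$, a proportion at least $1/7-\eps$ of the twists modulo $q$ of a fixed holomorphic eigenform of level $1$ have non-zero central value. The proofs use large sieve inequalities for Kloosterman sums with varying modulus.
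\end{abstract}

\maketitle

\section{Statement of results}

\subsection{Preliminaries}

Our starting point is the note \cite{smooth} of Blomer, Fouvry, Kowalski, Michel and Mili\'cevi\'c. Let each of $f$ and $g$ be either a holomorphic cuspidal Hecke eigenform of level $1$, or the Eisenstein series $E$ with Hecke eigenvalues $\lambda_E(n)=d(n)$. In all cases $|\lambda_f(n)|\leq d(n)$. For an odd prime $q$, put
\[
M_{f,g}(q)=\frac1{q-2}\sum_{\substack{\chi \bmod q\\ \chi\neq\chi_0}}L(f\otimes\chi,\tfrac12)\,\ov{L(g\otimes\chi,\tfrac12)}.
\]
Thus $M_{E,E}(q)$ is the fourth moment of Dirichlet $L$-functions. By work of Young \cite{Y} and by \cite{moments,KMS}, there is a polynomial $P_{f,g}$ such that $M_{f,g}(q)-P_{f,g}(\log q)$ decays like a power of $q$. The result of \cite{smooth} is as follows.

\begin{theorem}[Blomer--Fouvry--Kowalski--Michel--Mili\'cevi\'c]\label{old}
For $q$ prime and $\eps>0$,
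\[
M_{E,E}(q)=P_{E,E}(\log q)+O_\eps(q^{-1/20+\eps}).
\]
\end{theorem}

Wu \cite{Wu} has since treated general moduli, and for two cusp forms Blomer and Pascadi \cite{BP} recently obtained the exponent $1/90$. The conjectured exponent is $1/2$ (see \cite{CFKRS}), while every exponent in the literature known to us is below $1/10$. The difficulty lies in the sums
\begin{equation}\label{bottleneck}
\frac1{\sqrt{qN}}\sum_{n\leq N}\beta_n\Kl(n;q),\qquad
\Kl(n;q)=\frac1{\sqrt q}\sum_{x\in\mathbf F_q^\times}e\Bigl(\frac{nx+\bar x}q\Bigr),
\end{equation}
where $e(z)=e^{2\pi iz}$ and $\beta$ is a piece of $\lambda_f*\lambda_g$. Even for $\beta_n=d(n)$ and $N=q^{1/2}$, neither Weil's bound nor the smooth bilinear bounds of \cite{SZ,smooth} give more than $q^{-1/4+\eps}$. Doing better amounts to passing the Selberg--Hooley exponent $2/3$ for the divisor function in progressions to a prime modulus.

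In this paper we go beyond the exponent $1/4$ for \emph{almost all} primes (Theorem \ref{main}), and we give applications to non-vanishing and to sums over primes. We do not reach the exponent $1/2$, and we prove nothing new for a prime specified in advance.

\subsection{Varying the modulus}

Throughout, $Q$ is large, and $q\sim Q$ means that $q$ is a \emph{prime} with $Q<q\leq4Q$. The norm $\|\cdot\|$ is the $\ell^2$-norm. Implied constants may depend on $f$, $g$ and $\eps$, and in proofs $\eps$ may change from line to line.

\begin{proposition}\label{LS}
For $1\leq N\leq Q^2$ and any complex numbers $\beta_n$, we have
\begin{equation}\label{LS1}
\sum_{q\sim Q}\Bigl|\sum_{|n|\leq N}\beta_n\Kl(n;q)\Bigr|^2\ll Q^\eps\bigl(Q^{57/41}+Q^{7/16}N^{25/32}\bigr)\|\beta\|^2 .
\end{equation}
For $L\geq1$, $LQ\leq N\leq Q^2$ and any complex numbers $\beta_{n,b}$, we have
\begin{equation}\label{LS2}
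\sum_{q\sim Q}\Bigl|\sum_{1\leq b\leq L}\sum_{|n|\leq N}\beta_{n,b}\Kl(n\bar b;q)\Bigr|^2\ll Q^\eps\bigl(LN+Q\sqrt{LN}\bigr)\|\beta\|^2 .
\end{equation}
\end{proposition}

The first term of \eqref{LS1} dominates for $N\leq Q^{50/41}$. In that range, for divisor-bounded $\beta$, the sum \eqref{bottleneck} is $O(q^{-25/82+\eps})$ in mean square.

\begin{remark}
The proof adapts two known devices. We lengthen the sum over $n$ before applying Poisson summation, as Heath-Brown does for the quadratic and cubic large sieves \cite{HB2,HB3}. We then pass by reciprocity to a complementary modulus, as in Iwaniec--Li \cite{IL} and in the asymptotic large sieve \cite{CIS}.
\end{remark}

\subsection{Applications}

Our main result is the following.

\begin{theorem}\label{main}
For $f,g$ as above and every $\eps>0$, we have
\[
\sum_{\substack{3\leq q\leq Q\\ q\ \mathrm{prime}}}\bigl|M_{f,g}(q)-P_{f,g}(\log q)\bigr|^2\ll Q^{16/41+\eps}.
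\]
In particular, all but $O(Q^{1-\eps})$ primes $q\leq Q$ satisfy
\[
\frac1{q-2}\sum_{\chi\neq\chi_0}|L(\chi,\tfrac12)|^4=P_{E,E}(\log q)+O(q^{-25/82+\eps}).
\]
\end{theorem}

\begin{remark}
For $f=g=E$, Theorem \ref{old} gives $Q^{9/10+\eps}$ in place of $Q^{16/41+\eps}$. The method of \cite{CIS} also averages over the modulus, but it evaluates a smooth signed average over all integers, which does not control individual primes. Averages with absolute values were studied for the divisor function in progressions in \cite{FI,GM}, where factorizations of the modulus play an essential role.
\end{remark}

The second application concerns non-vanishing. For every large prime, a small positive proportion of the twists of a cusp form is known to be non-zero at the centre \cite{memoir}. For almost all primes, \eqref{LS2} allows a mollifier of length $q^{1/3-\eps}$ (Proposition \ref{twisted}), and this gives a much larger proportion.

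\begin{theorem}\label{nonvan}
Let $f$ be cuspidal and $\eps>0$. There is $\delta>0$ such that all but $O(Q^{1-\delta})$ primes $q\leq Q$ satisfy
\[
\bigl|\{\chi\bmod q:\ L(f\otimes\chi,\tfrac12)\neq0\}\bigr|\geq(\tfrac17-\eps)\,q .
\]
\end{theorem}

Finally, \cite{smooth} bounds the sum of $\Kl(p;q)$ over primes $p\leq X\leq q$ by $q^{1/6+\eps}X^{7/9}$, which is non-trivial for $X>q^{3/4+\eps}$. A direct consequence of \eqref{LS1} lowers $3/4$ to $16/41$ for most $q$.

\begin{theorem}\label{primes}
Let $0<\eps<1$. For all but $O(Q^{1-\eps})$ primes $q\leq Q$, we have
\[
\Bigl|\sum_{p\leq X}\Kl(p;q)\Bigr|\leq q^{8/41+\eps}X^{1/2}\qquad\text{for all }2\leq X\leq q.
\]
\end{theorem}

\section{Correlation sums of Kloosterman sums to distinct moduli}

This section contains the proof of Proposition \ref{LS}. For a primitive character $\psi$ modulo $r$ and a multiple $w$ of $r$, let
\[
S_\psi(w)=\sum_{\substack{x\bmod w\\(x,w)=1}}\ov\psi(x)\,e\Bigl(\frac{x+\bar x}w\Bigr).
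\]
Let $\xi$ be the multiplicative function with $\xi(p)=1$ and $\xi(p^m)=p^{m/2-1}$ for $m\geq2$. Given $Y\geq1$, we denote by $\Phi$ a smooth function supported in $[Y/2,2Y]$ with $\Phi^{(k)}\ll Y^{-k}$ for $0\leq k\leq4$.

\begin{lemma}
Uniformly in $\psi$ and $r$, we have
\begin{align}
\sum_{w\leq Y,\ r\mid w}\frac{|S_\psi(w)|}{\varphi(w)}&\ll Y^{1/2+\eps}\,\frac{\xi(r)}r,\label{weil}\\
\sum_{r\mid w}\frac{S_\psi(w)}{\varphi(w)}\,\Phi(w)&\ll Y^{7/32+\eps}.\label{kuz}
\end{align}
\end{lemma}

\begin{proof}
The sum $S_\psi(w)$ is a product, over $p^m\,\|\,w$, of sums $\sum_x\ov\psi_p(x)e(c(x+\bar x)/p^m)$ with $p\nmid c$. For $m=1$, such a factor is at most $2\sqrt p$ in modulus, by Weil's bound. For $m\geq2$, replace $x$ by $x(1+p^{m-1}z)$ and average over $z$ modulo $p$. This fixes $x-\bar x$ modulo $p$, so the factor is at most $2p^{m-1}$. Hence $|S_\psi(w)|\leq d(w)w^{1/2}\xi(w)$. Since $\xi(p^{a+b})\leq\xi(p^a)p^{b/2}$, we have
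\[
\sum_{k\geq1}\frac{\xi(rk)}{k^{1+\eps}}\leq\xi(r)\prod_{p\mid r}(1-p^{-1/2})^{-1}\sum_{k\geq1}\frac{\xi(k)}{k^{1+\eps}}\ll\xi(r)r^\eps,
\]
and \eqref{weil} follows.

For \eqref{kuz}, the identity $w/\varphi(w)=\sum_{k\mid w}\mu^2(k)/\varphi(k)$ reduces us to the estimate
\[
\sum_{\ell\mid w}\frac{S_\psi(w)}{w}\Phi(w)\ll Y^{7/32+\eps},
\]
uniformly for multiples $\ell$ of $r$. This is the standard consequence of the Kuznetsov formula for $\Gamma_0(\ell)$ with nebentypus $\psi$, at the cusp $\infty$ and with $m=n=1$. The ingredients are in \cite[\S\S4.1--4.2]{Dr}, for both parities of $\psi$. The weights on the spectral side are non-negative. By the spectral large sieve, the parameters of size at most $Z\geq1$ carry total weight $O(Z^2)$, uniformly in $\ell$ and $\psi$. The Bessel transforms of $x\mapsto\Phi(4\pi/x)$ are $\ll Y^\eps(1+|t|)^{-3}$ at a real spectral parameter or a holomorphic weight $t$. At an exceptional parameter they are $\ll Y^{2|t|+\eps}$, and there $|t|\leq7/64$ by Kim and Sarnak \cite{KS}.
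\end{proof}

Let $\alpha,\alpha'$ be vectors of norm $1$ indexed by $q\sim Q$. For $1\leq w\leq Q$, put
\[
\mathcal B_w=\sum_{q,q'\sim Q}\alpha_q\alpha'_{q'}\,e\Bigl(-\frac{q'\bar q+q\ov{q'}}w\Bigr).
\]

\begin{lemma}
We have
\begin{align}
\sum_{w\leq Y}|\mathcal B_w|&\ll Q^{1+\eps}Y^{1/2}&&(Y\leq Q),\label{B1}\\
\sum_w\Phi(w)\mathcal B_w&\ll Q^\eps\bigl(Y^{3/2}+Q^{3/4}Y^{1/2}+QY^{7/32}\bigr)&&(Y\leq Q/2).\label{B2}
\end{align}
\end{lemma}

\begin{proof}
Write $\alpha(\psi)=\sum_q\alpha_q\psi(q)$. Expanding into multiplicative characters, we get
\[
\mathcal B_w=\sum_{r\mid w}\ \sideset{}{^*}\sum_{\psi\bmod r}\psi(-1)\,\alpha(\ov\psi)\,\alpha'(\psi)\,\frac{S_\psi(w)}{\varphi(w)},
\]
where the star indicates primitive characters. We used here that $q$ and $q'$ are primes exceeding $w$. Distinct reduced fractions whose denominators are multiples of $d$ and at most $2R$ differ by at least $d/(4R^2)$. The usual proof of the multiplicative large sieve \cite[\S7.5]{IK} therefore gives
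\begin{equation}\label{mls}
\sum_{r\leq2R,\ d\mid r}\ \sideset{}{^*}\sum_{\psi\bmod r}|\alpha(\ov\psi)\alpha'(\psi)|\ll\frac{R^2}d+Q.
\end{equation}
If $d$ is the squarefull part of $r$, then $\xi(r)=\xi(d)=d^{1/2}\prod_{p\mid d}p^{-1}$. Summing over squarefull $d$, we have $\sum\xi(d)/d\ll1$ and $\sum_{d\leq2R}\xi(d)\ll R^{1/2+\eps}$. By \eqref{weil} and \eqref{mls}, the conductors $R\leq r<2R$ contribute
\[
\ll Q^\eps Y^{1/2}\bigl(R+QR^{-1/2}\bigr)
\]
to either sum in the lemma. As $1\leq R\leq2Y$, this proves \eqref{B1}. It also shows that the conductors $r>Q^{1/2}$ are covered by the first two terms of \eqref{B2}. The conductors $r\leq Q^{1/2}$ give the third term, by \eqref{kuz} and \eqref{mls} with $d=1$.
\end{proof}

We turn to Proposition \ref{LS}. Fix an even Schwartz function $W\geq0$ with $W\geq1$ on $[-1,1]$ and with $\widehat W$ supported in $[-1/64,1/64]$. Kloosterman sums are real. By duality, it suffices to bound $\mathcal D_1$ and $\sum_{b\leq L}\mathcal D_b$ respectively, where
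\[
\mathcal D_b=\sum_{n\in\mathbf Z}W\Bigl(\frac nN\Bigr)\Bigl(\sum_{q\sim Q}c_q\Kl(n\bar b;q)\Bigr)^2
\]
and $c$ is a real vector of norm $1$. For \eqref{LS1} we extend $\beta$ by zero, and so assume that $N\geq Q^{50/41}$. Put $J=Q^2/N$. In both cases $bJ\leq Q$.

Open the square. The terms $q=q'$ give $O(N)$. For $q\neq q'$, Poisson summation yields
\[
\sum_nW\Bigl(\frac nN\Bigr)\Kl(n\bar b;q)\Kl(n\bar b;q')=\frac N{\sqrt{qq'}}\sum_{(j,qq')=1}\widehat W\Bigl(\frac{jN}{qq'}\Bigr)e\Bigl(\frac{q'\ov{bj}}q+\frac{q\ov{bj}}{q'}\Bigr).
\]
Only $|j|\leq J$ can contribute, so the coprimality condition merely removes $j=0$. The terms $j$ and $-j$ are complex conjugates. For $w=bj>0$, additive reciprocity gives
\[
e\Bigl(\frac{q'\bar w}q+\frac{q\bar w}{q'}\Bigr)=e\Bigl(-\frac{q'\bar q+q\ov{q'}}w\Bigr)\,e\Bigl(\frac{q'/q+q/q'}w\Bigr).
\]
The right-hand side makes sense for $q=q'$, and we insert these terms at a cost $O(NJ/Q)=O(Q)$.

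To separate $u=q/Q$ from $u'=q'/Q$, take a smooth $\omega_0$ supported in $[1/2,8]$ and equal to $1$ on $[1,4]$. Mellin inversion gives
\[
\frac{\omega_0(u)\omega_0(u')}{\sqrt{uu'}}\,\widehat W\Bigl(\frac x{Juu'}\Bigr)e\Bigl(\frac{u'/u+u/u'}{bx}\Bigr)=\iint\Omega_{b,t,t'}(x)\,u^{it}u'^{\,it'}\,dt\,dt'.
\]
Here $\Omega_{b,t,t'}(x)=0$ for $x>J$, and $x^k\Omega^{(k)}_{b,t,t'}(x)\ll_k(1+|t|)^{-2}(1+|t'|)^{-2}$ for $x\geq1/2$, uniformly in $b$. Thus
\[
\mathcal D_b=\frac{2N}Q\,\mathrm{Re}\iint\sum_{1\leq j\leq J}\Omega_{b,t,t'}(j)\,\mathcal B_{bj}\,dt\,dt'+O(N),
\]
where $\mathcal B_w$ is formed with $\alpha_q=c_q(q/Q)^{it}$ and $\alpha'_q=c_q(q/Q)^{it'}$.

By \eqref{B1} and the divisor bound, $\sum_{b\leq L}\mathcal D_b\ll LN+Q^\eps N(LJ)^{1/2}$, which is \eqref{LS2}. For $b=1$, a smooth dyadic partition in $j$ and \eqref{B2} give
\[
\mathcal D_1\ll Q^\eps\bigl(QJ^{1/2}+Q^{7/4}J^{-1/2}+Q^2J^{-25/32}\bigr).
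\]
Since $J\leq Q^{32/41}$, the first term is at most $Q^{57/41}$ and the second is at most the third. The third equals $Q^{7/16}N^{25/32}$, and \eqref{LS1} is proved.

\section{Correlation sums of Hecke eigenvalues}

Here we prove a mean square estimate for shifted convolution sums. The method, which combines Wilton's bound with Parseval's identity, is classical. We give the details because we need uniformity for very unequal lengths.

Put $\delta_f=1$ if $f=E$ and $\delta_f=0$ otherwise, and let $\ell_r(x)=\log x+2\gamma-2\log r$. For $(a,r)=1$ and $G\in C_c^\infty(0,\infty)$, the Voronoi formula (see \cite[\S2]{moments}) reads
\begin{multline}\label{vor}
\sum_n\lambda_f(n)G(n)e\Bigl(\frac{an}r\Bigr)=\frac{\delta_f}r\int\ell_r(x)G(x)\,dx\\
+\frac1r\sum_{\nu=\pm1}\sum_{n\geq1}\lambda_f(n)e\Bigl(-\frac{\nu\bar an}r\Bigr)\int G(x)\mathcal J_\nu\Bigl(\frac{4\pi\sqrt{nx}}r\Bigr)dx.
\end{multline}
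The pair $(\mathcal J_1,\mathcal J_{-1})$ is $(2\pi i^kJ_{k-1},0)$ if $f$ is holomorphic of weight $k$, and $(-2\pi Y_0,4K_0)$ if $f=E$. For $x\geq1$ we can write $\mathcal J_\nu(x)=x^{-1/2}\sum_\pm e^{\pm ix}\phi_\pm(x)$ with $x^j\phi_\pm^{(j)}(x)\ll_j1$.

By a \emph{weight} we mean a smooth function supported in $[1/32,2]$. The bounds of this section depend on the weights polynomially through a fixed $C^j$-norm. For a weight $U$ and $1\leq M\leq Q^3$, put
\begin{gather*}
S(\vartheta)=\sum_m\lambda_f(m)U\Bigl(\frac mM\Bigr)e(m\vartheta),\qquad
I_r(\eta)=\frac{\delta_f}r\int\ell_r(x)U\Bigl(\frac xM\Bigr)e(\eta x)\,dx,\\
S^\sharp(\vartheta)=\sum_{r\leq\sqrt M}\ \sum_{\substack{a\in\mathbf Z\\(a,r)=1}}I_r\Bigl(\vartheta-\frac ar\Bigr).
\end{gather*}
The fractions in the last sum are $1/M$-spaced, and for $r\leq\sqrt M$ we have
\begin{equation}\label{Ir}
I_r(\eta)\ll Q^\eps\frac Mr(1+M|\eta|)^{-4}.
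\end{equation}

\begin{lemma}\label{wilton}
We have $S(\vartheta)=S^\sharp(\vartheta)+O(Q^\eps\sqrt M)$ for all real $\vartheta$, and $S(0)=I_1(0)+O(1)$.
\end{lemma}

\begin{proof}
Write $\vartheta=a/r+\eta$ with $(a,r)=1$, $r\leq\sqrt M$ and $|\eta|\leq1/(r\sqrt M)$, and apply \eqref{vor}. The main term is $I_r(\eta)$. With $z=\sqrt{nM}/r\geq1$, the $n$-th integral is
\[
M\int U(x)e(\eta Mx)\mathcal J_\nu(4\pi z\sqrt x)\,dx .
\]
Its phases are $\eta Mx\pm2z\sqrt x$, so it is $O(M/z)$ by the second derivative test. Since $|\eta M|\leq z/\sqrt n$, integration by parts gives $O(M/z^3)$ if $n$ exceeds an absolute constant, or if $\eta=0$. The dual sum is therefore $O(\sqrt M)$, and it is $O(1)$ for $r=1$ and $\eta=0$.

For any other fraction $a'/r'$ in $S^\sharp$, we have $1+M|\vartheta-a'/r'|\geq\sqrt M/(2r')$. This is trivial if $r'>\sqrt M/2$, and otherwise $|\vartheta-a'/r'|\geq1/(2rr')$. By \eqref{Ir} and the spacing, these fractions contribute $O(Q^\eps\sqrt M)$.
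\end{proof}

Now let $U,U'$ be weights and $1\leq M\leq N\leq Q^3$. For $h\neq0$, let $c_r(h)$ be the Ramanujan sum, and define
\begin{align*}
C(h)&=\sum_{n\mp m=h}\lambda_f(m)\lambda_g(n)U\Bigl(\frac mM\Bigr)U'\Bigl(\frac nN\Bigr),\\
C^0(h)&=\delta_f\delta_g\sum_{r\geq1}\frac{c_r(h)}{r^2}\int\ell_r(x)\ell_r(h\pm x)U\Bigl(\frac xM\Bigr)U'\Bigl(\frac{h\pm x}N\Bigr)dx.
\end{align*}
In this section a prime marks objects attached to $g$ and $N$; it does not denote a derivative.

\begin{proposition}\label{shift}
We have $\sum_{h\neq0}|C(h)-C^0(h)|^2\ll Q^\eps MN$.
\end{proposition}

\begin{proof}
The number $C(h)$ is the $h$-th Fourier coefficient of $S(\mp\vartheta)S'(\vartheta)$. By Parseval's identity and Lemma \ref{wilton}, the functions $S'$ and $S^\sharp$ have $L^2$-norms $O(Q^\eps\sqrt N)$ and $O(Q^\eps\sqrt M)$. In view of the identity
\[
SS'-S^\sharp S'^\sharp=(S-S^\sharp)S'+S^\sharp(S'-S'^\sharp),
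\]
we may replace the product by
\[
S^\sharp(\mp\vartheta)S'^\sharp(\vartheta)=\sum_{a/r}\sum_{a'/r'}I_r\bigl(\mp(\vartheta-a/r)\bigr)\,I'_{r'}(\vartheta-a'/r').
\]

Let $\Sigma(\vartheta)$ be the part of this sum with $a/r\neq a'/r'$, $R\leq r<2R$ and $R'\leq r'<2R'$. By \eqref{Ir} and the spacing, $\|\Sigma\|_\infty\ll Q^\eps MN/(RR')$. Since $M\leq N$, we also have
\[
\int_0^1|\Sigma|\ll Q^\eps\frac M{RR'}\sum_{r,r'}\ \sum_{a'\bmod r'}\ \sum_{a:\ a/r\neq a'/r'}\Bigl(1+M\Bigl|\frac ar-\frac{a'}{r'}\Bigr|\Bigr)^{-2}.
\]
The differences are non-zero multiples of $1/[r,r']$, and each occurs at most $(r,r')$ times. The sum over $a,a'$ is thus $O(rr'/M)$, and $\int|\Sigma|\ll Q^\eps RR'$. It follows that $\int|\Sigma|^2\ll Q^\eps MN$.

The terms with $a/r=a'/r'$ have as $h$-th Fourier coefficient the series $C^0(h)$ truncated at $r\leq\sqrt M$. As $|c_r(h)|\leq(r,h)$, the tail of that series is $O(Q^\eps\sqrt M)$, and it vanishes unless $h\ll N$. Parseval's identity completes the proof.
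\end{proof}

\section{Application to the moments: proof of Theorem \ref{main}}\label{secmain}

Put $T=Q^{16/41}$. Call a function $\mathcal E(q)$ \emph{small} if $\sum_{q\sim Q}|\mathcal E(q)|^2\ll TQ^\eps$. We first show that, for $q\sim Q$, the moment $M_{f,g}(q)$ is the sum of a small function and a polynomial in $\log q$ of degree at most $4$. The polynomial is allowed to depend on $Q$, so we will not need to compute it.

\subsection{Decomposition}

For $\chi\neq\chi_0$ with $\chi(-1)=\sigma$, the approximate functional equation \cite[\S2.3]{moments} states that
\[
L(f\otimes\chi,\tfrac12)\ov{L(g\otimes\chi,\tfrac12)}=\sum_{m,n}\frac{\lambda_f(m)\lambda_g(n)}{\sqrt{mn}}\bigl(\chi(m)\ov\chi(n)+\epsilon_\sigma\ov\chi(m)\chi(n)\bigr)V_\sigma\Bigl(\frac{mn}{q^2}\Bigr).
\]
Here $\epsilon_\sigma=\pm1$ and $V_\sigma(x)=\frac1{2\pi i}\int_{(2)}G_\sigma(s)x^{-s}\frac{ds}s$ depend only on $f,g,\sigma$. The function $G_\sigma$ is holomorphic for $\mathrm{Re}\,s>-1/2$, decays rapidly in vertical strips, and satisfies $G_\sigma(0)=1$. In particular $x^jV_\sigma^{(j)}(x)\ll_{j,C}(1+x)^{-C}$. For $q\nmid mn$, we have
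\[
\sum_{\chi\neq\chi_0,\ \chi(-1)=\sigma}\chi(m)\ov\chi(n)=\frac{q-1}2\Bigl(\Bigl(\one_{n\equiv m}-\frac1{q-1}\Bigr)+\sigma\Bigl(\one_{n\equiv-m}-\frac1{q-1}\Bigr)\Bigr),
\]
all congruences being modulo $q$. By trivial estimates, dropping the condition $q\nmid mn$ and replacing $q-1$ and $q-2$ by $q$ costs $O(Q^{-1+\eps})$. Up to this error, $M_{f,g}(q)$ is a fixed linear combination of the sums
\[
\mathcal S(q)=\sum_{m,n}\frac{\lambda_f(m)\lambda_g(n)}{\sqrt{mn}}V\Bigl(\frac{mn}{q^2}\Bigr)\Bigl(\one_{n\equiv\pm m}-\frac1q\Bigr),\qquad V=V_\sigma.
\]

Take a smooth $\omega$ supported in $[1/2,2]$ with $\sum_{A\in2^{\mathbf Z}}\omega(x/A)=1$ for $x>0$. Then $\mathcal S=\sum_{A,B}\mathcal S_{A,B}$, where
\begin{gather*}
\mathcal S_{A,B}(q)=\frac1q\sum_{m,n}\lambda_f(m)\lambda_g(n)F\Bigl(\frac mq,\frac nq\Bigr)\Bigl(\one_{n\equiv\pm m}-\frac1q\Bigr),\\
F(x,y)=\frac{V(xy)}{\sqrt{xy}}\,\omega\Bigl(\frac xA\Bigr)\omega\Bigl(\frac yB\Bigr).
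\end{gather*}
Put $M=8AQ$ and $N=8BQ$. The piece $\mathcal S_{A,B}$ is empty unless $M,N\geq1$, and the pieces with $AB>Q^\eps$ are negligible in total. This leaves $O(\log^2Q)$ pieces. Exchanging $f$ and $g$ if necessary, we may assume that $A\leq B$ in any given piece.

\subsection{The pieces with $B\leq T$}

These pieces contain the whole diagonal $m=n$ of the congruence $n\equiv m$, up to a negligible error. The diagonal equals
\[
\frac1{2\pi i}\int_{(2)}G_\sigma(s)q^{2s}\frac{L(f\otimes g,1+2s)}{\zeta(2+4s)}\frac{ds}s .
\]
Moving the line to $\mathrm{Re}\,s=-1/4+\eps$, we obtain a polynomial in $\log q$ of degree at most $4$ and an error $O(Q^{-1/2+\eps})$.

For the other terms we separate the variables. Let $\omega_1$ be a weight equal to $1$ on $[1/16,1]$, and let $U_t(x)=x^{it}\omega_1(x)$. For $q\sim Q$ and all real $m,n>0$, Mellin inversion gives
\begin{equation}\label{sep}
F\Bigl(\frac mq,\frac nq\Bigr)=\frac1{\sqrt{AB}}\iint\widetilde F(t,t')\Bigl(\frac{8Q}q\Bigr)^{i(t+t')}U_t\Bigl(\frac mM\Bigr)U_{t'}\Bigl(\frac nN\Bigr)dt\,dt',
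\end{equation}
where $\widetilde F$ decays rapidly, uniformly in $A$ and $B$. Note that $q\sqrt{AB}\asymp\sqrt{MN}$.

By \eqref{sep} and the second assertion of Lemma \ref{wilton}, the term $-1/q$ contributes
\[
-\delta_f\delta_g\iint\ell_1(qx)\ell_1(qy)F(x,y)\,dx\,dy+O\bigl(Q^{-1+\eps}\sqrt{N/M}\bigr).
\]
The integral is a polynomial in $\log q$, and the error is small because $N\leq8TQ$.

There remain the terms $n\mp m=qk$ with $0<|k|\leq4T$. After \eqref{sep}, they involve $\sum_kC(qk)$. A non-zero integer $h\ll Q^2$ has $O(1)$ prime divisors $q\sim Q$. By Cauchy's inequality and Proposition \ref{shift},
\begin{equation}\label{near}
\frac1{MN}\sum_{q\sim Q}\Bigl|\sum_{0<|k|\leq4T}\bigl(C(qk)-C^0(qk)\bigr)\Bigr|^2\ll TQ^\eps,
\end{equation}
with polynomial dependence on $t,t'$. By Minkowski's inequality, replacing $C$ by $C^0$ therefore produces a small error. Using \eqref{sep} backwards and rescaling the integral, we arrive at
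\[
\delta_f\delta_g\sum_{k\neq0}\sum_{r\geq1}\frac{c_r(qk)}{r^2}\int\ell_r(qx)\,\ell_r\bigl(q(k\pm x)\bigr)F(x,k\pm x)\,dx .
\]
If $q\nmid r$, then $c_r(qk)=c_r(k)$. If $r=qr_1$, both are at most $q\,(r_1,k)$ in modulus. Moreover $\sum_{k\neq0}\int|F(x,k\pm x)|\,dx\ll\sqrt{AB}$. Hence we may replace $c_r(qk)$ by $c_r(k)$ at a cost $O(Q^{-1+\eps})$, and the result is a polynomial in $\log q$ of degree at most $2$.

\subsection{The pieces with $B>T$}\label{far}

We show that these pieces are small. Here $m\leq M<q$. Write
\[
\one_{n\equiv\pm m}-\frac1q=\frac1q\sum_{x\in\mathbf F_q^\times}e\Bigl(\frac{x(n\mp m)}q\Bigr)
\]
and apply \eqref{vor} to the sum over $n$. The main term of \eqref{vor} does not depend on $x$, and $c_q(m)=-1$, so it contributes $O(Q^{-1+\eps})$. We get
\[
\mathcal S_{A,B}(q)=q^{-3/2}\sum_{\nu=\pm1}\sum_{m,n}\lambda_f(m)\lambda_g(n)H_\nu\Bigl(\frac mq,\frac nq\Bigr)\Kl(\pm\nu mn;q)+O(Q^{-1+\eps}),
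\]
where $H_\nu(x,z)=\int F(x,y)\mathcal J_\nu(4\pi\sqrt{yz})\,dy$. For $z\geq1/(4Q)$, integration by parts gives
\[
(x\partial_x)^i(z\partial_z)^jH_\nu(x,z)\ll_{i,j,C}Q^\eps\sqrt{B/A}\,(1+Bz)^{-C}.
\]
We may thus truncate the sum at $n\leq Q^{1+\eps}/B$. For real $u\in[Q,4Q]$, put
\[
\beta_k(u)=\sum_{\substack{mn=k\\ n\leq Q^{1+\eps}/B}}\lambda_f(m)\lambda_g(n)H_\nu\Bigl(\frac mu,\frac nu\Bigr).
\]
Since $AB\leq Q^\eps$, this sequence is supported on
\[
k\ll Q^{2+\eps}A/B\ll Q^{2+\eps}/T^2=Q^{50/41+\eps},
\]
and it satisfies $\|\beta(u)\|+Q\|\partial_u\beta(u)\|\ll Q^{1+\eps}$. Write $\beta(q)=\beta(Q)+\int_Q^q\partial_u\beta(u)\,du$. By Minkowski's inequality and \eqref{LS1},
\[
\sum_{q\sim Q}|\mathcal S_{A,B}(q)|^2\ll Q^{-3}\cdot Q^{57/41}\cdot Q^{2+\eps}=TQ^\eps .
\]

\subsection{Conclusion}

For each large $Q=2^i$, we have found a polynomial $P_i$ of degree at most $4$ with
\[
\sum_{q\sim Q}|M_{f,g}(q)-P_i(\log q)|^2\ll Q^{16/41+\eps}.
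\]
The estimates for $i$ and $i+1$ both cover the primes in $(2Q,4Q]$. By the prime number theorem, the mean square of $P(\log(q/Q))$ over these primes is $\gg\|P\|^2$ for every polynomial $P$ of degree at most $4$. Hence the coefficients of $P_{i+1}-P_i$ are $O(Q^{-25/82+\eps})$. The $P_i$ therefore converge to a polynomial $P_\infty$, and the coefficients of $P_\infty-P_i$ obey the same bound. We may replace $P_i$ by $P_\infty$ and sum over $i$. Finally $P_\infty=P_{f,g}$, because $M_{f,g}(q)-P_{f,g}(\log q)\to0$. The second assertion of Theorem \ref{main} follows from Chebyshev's inequality.

\section{Application to non-vanishing: proof of Theorem \ref{nonvan}}

Let $f=g$ be cuspidal. Then $\epsilon_\sigma=1$, and $V=V_\sigma$ and $G=G_\sigma$ do not depend on $\sigma$. Let $1\leq L\leq Q^{1/3}$, and let $x_a\ll d(a)$ be real numbers independent of $q$. Put
\begin{gather*}
X(\chi)=\sum_{a\leq L}\frac{x_a\chi(a)}{\sqrt a},\qquad
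\mathcal M(q)=\frac1{q-2}\sum_{\chi\neq\chi_0}|L(f\otimes\chi,\tfrac12)X(\chi)|^2,\\
\mathcal M_0(q)=2\sum_{a,b\leq L}\ \sum_{am=bn}\frac{x_ax_b\lambda_f(m)\lambda_f(n)}{\sqrt{abmn}}V\Bigl(\frac{mn}{q^2}\Bigr).
\end{gather*}

\begin{proposition}\label{twisted}
We have $\sum_{q\sim Q}|\mathcal M(q)-\mathcal M_0(q)|^2\ll L^{3/2}Q^{1/2+\eps}$.
\end{proposition}

\begin{proof}
We follow Section \ref{secmain}, now with $T=(Q/L)^{1/2}$. Up to $O(LQ^{-1+\eps})$, the moment $\mathcal M(q)$ is a sum of the pieces
\[
\frac2q\sum_{a,b\leq L}\frac{x_ax_b}{\sqrt{ab}}\sum_{m,n}\lambda_f(m)\lambda_f(n)F\Bigl(\frac mq,\frac nq\Bigr)\Bigl(\one_{bn\equiv am}-\frac1q\Bigr)
\]
with $AB\leq Q^\eps$. By symmetry we consider $A\leq B$. The equation $am=bn$ has no solutions when $B>T$, so its solutions in the pieces with $\max(A,B)\leq T$ give $\mathcal M_0(q)$, up to a negligible error.

Suppose that $B\leq T$, and use \eqref{sep}. Since $S(0),S'(0)\ll1$, the term $-1/q$ contributes $O(LQ^{-1+\eps})$. The sum over $bn-am=h$ is the $h$-th Fourier coefficient of
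\[
\Bigl(\sum_{a\leq L}\frac{x_a}{\sqrt a}S(-a\vartheta)\Bigr)\Bigl(\sum_{b\leq L}\frac{x_b}{\sqrt b}S'(b\vartheta)\Bigr).
\]
The first factor is $O(Q^\eps\sqrt{LM})$ by Lemma \ref{wilton}. The second has $L^2$-norm $O(Q^\eps\sqrt N)$ by the divisor bound. We have $h=qk$ with $0<|k|\ll LT$, so the analogue of \eqref{near} is $\ll L^2TQ^\eps=L^{3/2}Q^{1/2+\eps}$.

Suppose that $B>T$. The argument of \S\ref{far} leads to
\[
q^{-3/2}\sum_{b\leq L}\sum_k\beta_{k,b}(q)\Kl(k\bar b;q),\qquad
\beta_{k,b}(u)=\frac{x_b}{\sqrt b}\sum_{a\leq L,\ a\mid k}\frac{x_a}{\sqrt a}\,\beta_{k/a}(u).
\]
By the divisor bound, these coefficients satisfy the same norm estimates as before. They are supported on $k\leq LQ^{2+\eps}/T^2=L^2Q^{1+\eps}$. By \eqref{LS2}, the sum of squares over $q\sim Q$ is
\[
\ll Q^{-1+\eps}\bigl(L^3Q+L^{3/2}Q^{3/2}\bigr)\ll L^{3/2}Q^{1/2+\eps}.\qedhere
\]
\end{proof}

The rest is the mollifier method, as in \cite{IS,memoir}; we evaluate the main term with the smooth cutoffs of \cite[Appendix D]{GT}. Fix $0<\kappa<1/3$ and put $L=Q^\kappa$. Let $h\in C_c^\infty(-\infty,\kappa)$ be real with $h(0)=1$. Choose
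\[
x_a=\mu_f(a)\,h\Bigl(\frac{\log a}{\log Q}\Bigr),\qquad\text{where}\quad\sum_a\mu_f(a)a^{-s}=L(f,s)^{-1}.
\]

\begin{lemma}\label{diag}
Uniformly for $q\sim Q$, we have $\mathcal M_0(q)=1+2\int_0^\infty h'(y)^2\,dy+o(1)$.
\end{lemma}

\begin{proof}
Write $\mathcal L(s)=L(f\otimes f,s)$, which has a simple pole at $s=1$. For given $a,b$, put $c=ab/(a,b)^2$. The Hecke relations give
\[
\frac1{\sqrt{ab}}\sum_{am=bn}\frac{\lambda_f(m)\lambda_f(n)}{(mn)^{1/2+s}}=\frac{\mathcal L(1+2s)}{\zeta(2+4s)}\,\frac{\rho_s(c)}{[a,b]\,c^s}.
\]
Here $\rho_s$ is multiplicative and, with $y=p^{-1-2s}$ and $\lambda_f(p^{-1})=0$,
\[
\rho_s(p^i)=\frac{\lambda_f(p^i)-\lambda_f(p)\lambda_f(p^{i-1})y+\lambda_f(p^{i-2})y^2}{1-y^2}\qquad(i\geq1).
\]
In particular $\rho_s(c)\ll c^\eps$ for $\mathrm{Re}\,s\geq-1/8$. Insert the integral defining $V$ and move the line to $\mathrm{Re}\,s=-1/8$. The new integral contributes $O(Q^\eps(L/Q)^{1/4})$. We express the residue at $0$ as an integral over the circle $|s|=1/(2\log Q)$.

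Write $h(y)=\int\widetilde h(t)e^{-(1+it)y}\,dt$ with $\widetilde h$ a Schwartz function. Put $u=(1+it)/\log Q$ and $v=(1+it')/\log Q$. Then
\[
\mathcal M_0(q)=2\iint\widetilde h(t)\widetilde h(t')\,\frac1{2\pi i}\oint G(s)q^{2s}Z(s,u,v)\frac{ds}s\,dt\,dt'+o(1),
\]
where
\[
Z(s,u,v)=\frac{\mathcal L(1+2s)}{\zeta(2+4s)}\sum_{a,b}\frac{\mu_f(a)\mu_f(b)\rho_s(c)}{[a,b]\,c^sa^ub^v}.
\]
The series converges absolutely and $Z\ll(\log Q)^{O(1)}$, so we may restrict to $|t|,|t'|\leq\sqrt{\log Q}$. The Euler factor of the series at $p$ is
\[
1-\lambda_f(p)^2\bigl(p^{-1-s-u}+p^{-1-s-v}-p^{-1-u-v}\bigr)+O(p^{-3/2}).
\]
Therefore
\[
Z(s,u,v)=\frac{\mathcal L(1+2s)\mathcal L(1+u+v)}{\mathcal L(1+s+u)\mathcal L(1+s+v)}\,\mathcal A(s,u,v),
\]
with $\mathcal A$ holomorphic near the origin. For small $s>0$ we have $Z(s,s,s)=\sum_n(\mu_f*\lambda_f)(n)^2n^{-1-2s}=1$, and hence $\mathcal A(0,0,0)=1$. In our range, then,
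\[
G(s)Z(s,u,v)=(1+o(1))\frac{(s+u)(s+v)}{2s(u+v)}.
\]
The fraction is bounded by a polynomial in $|t|$ and $|t'|$. Taking the residue, we find
\[
\mathcal M_0(q)=\iint\widetilde h(t)\widetilde h(t')\Bigl(1+2\,\frac{(1+it)(1+it')}{2+it+it'}\Bigr)dt\,dt'+o(1),
\]
and the double integral equals $h(0)^2+2\int_0^\infty h'(y)^2\,dy$.
\end{proof}

For the first moment, use the approximate functional equation \cite[Theorem 5.3]{IK} for $L(f\otimes\chi,\frac12)$ with sums of lengths $q^{3/2}$ and $q^{1/2}$. The root number is $\pm\tau(\chi)^2/q$, with a sign depending only on $f$. The average of $\chi(an)$ over $\chi\neq\chi_0$ is $\one_{an\equiv1}+O(1/q)$. That of $\tau(\chi)^2q^{-1}\chi(a)\ov\chi(n)$ is $O(q^{-1/2})$, by Weil's bound. Estimating all terms except $a=n=1$ in the first sum trivially, we get
\[
\frac1{q-2}\sum_{\chi\neq\chi_0}L(f\otimes\chi,\tfrac12)X(\chi)=1+O(L^{1/2}Q^{-1/4+\eps})=1+o(1).
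\]

Since $\kappa<1/3$, Proposition \ref{twisted} gives $\mathcal M(q)=\mathcal M_0(q)+o(1)$ for all but $O(Q^{1-\delta})$ primes $q\sim Q$, with $\delta=\delta(\kappa)>0$. For these primes, Cauchy's inequality and Lemma \ref{diag} show that the proportion of non-zero central values is at least $(1+2\int_0^\infty h'^2)^{-1}+o(1)$. We can make $\int_0^\infty h'^2$ as close to $1/\kappa$ as we like, and $\kappa$ as close to $1/3$ as we like. This gives the proportion $1/7-\eps$, and a dyadic summation over $Q$ completes the proof.

\section{Kloosterman sums at prime arguments: proof of Theorem \ref{primes}}

Let $2^k\leq8Q$. For $X\leq2^k$, the integers of $[1,X]$ form a disjoint union of intervals $(i2^j,(i+1)2^j]$, with at most one interval for each $0\leq j\leq k$. We apply Cauchy's inequality, and then \eqref{LS1} with $N=8Q$ to the primes in each such interval contained in $(0,2^k]$. This gives
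\[
\sum_{q\sim Q}\max_{X\leq2^k}\Bigl|\sum_{p\leq X}\Kl(p;q)\Bigr|^2\ll(k+1)^2\,2^kQ^{57/41+\eps/2}.
\]
Dividing by $2^k$ and summing over $k$, we obtain
\[
\sum_{q\sim Q}\max_{2\leq X\leq q}\frac1X\Bigl|\sum_{p\leq X}\Kl(p;q)\Bigr|^2\ll Q^{57/41+\eps}.
\]
The maximum therefore exceeds $q^{16/41+2\eps}$ for only $O(Q^{1-\eps})$ primes $q\sim Q$. Summing dyadically over $Q$ proves the theorem.

\end{document}
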